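\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Prob}{\operatorname{Prob}_{\rm WP}^g}
\newcommand{\E}{\mathbb{E}_{\rm WP}^g}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Pants}{Pants}
\DeclareMathOperator{\arcsinh}{arcsinh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{def*}{Definition}

\begin{document}

\title[A short proof of the $\frac{3}{16}$ theorem]{A short proof that random
hyperbolic surfaces of large genus have first eigenvalues greater than
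$\frac{3}{16}-\epsilon$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu--Xue and Lipnowski--Wright proved that a Weil-Petersson random closed
hyperbolic surface of genus $g$ satisfies $\lambda_1>\frac{3}{16}-\eps$ with
probability tending to $1$ as $g\to\infty$. We give a short proof of this
theorem. The main step is an elementary inequality which bounds the
contribution of all non-simple closed geodesics, whatever their topology, by a
sum over embedded pairs of pants.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M_g$ be the moduli space of closed hyperbolic surfaces of genus $g$, with
the Weil-Petersson probability measure $\Prob$. Write
$0=\lambda_0(X)<\lambda_1(X)\leq\cdots$ for the Laplace eigenvalues of
$X\in\M_g$. By a theorem of Huber \cite{Hub74}, $\lambda_1$ is at most
$\frac14+o(1)$ as $g\to\infty$. Mirzakhani \cite{Mir13} found the first lower
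bound for random surfaces in this model, about $0.002$. The purpose of this
paper is to give a short proof of the following result, due to Wu and Xue
\cite{WX22} and independently to Lipnowski and Wright \cite{LW24}.

\begin{theorem}\label{main}
For every $\eps>0$,
\[\lim_{g\to\infty}\Prob\Big(X\in\M_g;\ \lambda_1(X)>\frac{3}{16}-\eps\Big)=1.\]
\end{theorem}

We deduce it from a density estimate. For $\sigma\in(\frac12,1)$, let
$N_\sigma(X)$ be the number of $j\geq1$ with $\lambda_j(X)\leq\sigma(1-\sigma)$.

\begin{theorem}\label{main-2}
There is a universal constant $C$ such that for all $g\geq3$,
$\sigma\in(\frac12,1)$ and $M>0$,
\[\Prob\big(X\in\M_g;\ N_\sigma(X)\geq M\big)\leq
C\Big(\frac{g^{3-4\sigma}(\ln g)^6}{M}+\frac{1}{g^{8}}\Big).\]
\end{theorem}

\begin{rem*}
The choice $M=g^{3-4\sigma+\eps}$ recovers \cite[Theorem 2]{WX22}.
\end{rem*}

\subsection*{Related works.}
Anantharaman and Monk raised $\frac3{16}$ to $\frac29$ \cite{AM26} and then to
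the optimal value $\frac14$ \cite{AM23,AM25}. Hide, Macera and Thomas
\cite{HMT25} obtained $\frac14-O(g^{-c})$ by the polynomial method. See
\cite{MN26,Pet26} for surveys. Our argument does not go beyond $\frac3{16}$.

All these proofs sort the non-simple closed geodesics by the subsurfaces they
fill, and so must treat subsurfaces of unbounded complexity. In addition,
\cite{WX22} needs a count of filling geodesics, proved by a long deformation
argument, and \cite{LW24} needs a count on tangle-free surfaces together with an
inclusion-exclusion over the thin part of $\M_g$. The proofs of the larger
bounds need higher order expansions of Weil-Petersson volumes. None of this is
used here. Apart from textbook hyperbolic geometry, our inputs are Selberg's
trace formula, Mirzakhani's integration formula, and two standard volume
estimates for surfaces with at most three boundary components.

\subsection*{Strategy on the proof of Theorem \ref{main}.}
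As in \cite{WX22,LW24}, we average the trace formula over $\M_g$ with a test
function supported on lengths up to $T\approx4\ln g$. The simple closed
geodesics cancel the contribution of $\lambda_0$. The whole difficulty is to show
that the non-simple ones are rarer by a factor of about $g$. This comes from the
following deterministic bound.

Let $\cP^{ns}(X)$ be the set of oriented primitive non-simple closed geodesics,
and $\sys(X)$ the systole. Let $\Pants_L(X)$ be the set of embedded geodesic
pairs of pants whose cuffs have length at most $L$. For such a pair of pants
$P$, let $s(P)$ be the minimum of $1$ and its cuff lengths, and let $\partial P$
be the boundary of its closure in $X$ (see Section \ref{sec-pre}).

\begin{theorem}[\bf Key Counting]\label{count}
There is a universal constant $C$ such that for all $T\geq4$ and every closed
hyperbolic surface $X$ with $\sys(X)\geq e^{-T}$,
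\[\sum_{\substack{\gamma\in\cP^{ns}(X)\\ \ell(\gamma)\leq T}}e^{-\ell(\gamma)}
\leq C\,T^2\sum_{P\in\Pants_{10T}(X)}\frac{e^{-\ell(\partial P)/2}}{s(P)^2}.\]
\end{theorem}

The right side involves only simple curves, so Mirzakhani's formula applies to
it directly. Theorem \ref{count} is proved in three steps.
\begin{enumerate}
\item A non-simple $\gamma$ makes a loop around a simple closed geodesic
$\alpha$, or crosses a short one. The rest of $\gamma$ determines an
orthogeodesic from $\alpha$ to itself.
\item The orthogeodesics are controlled by the measure of the set of normal rays
of $\alpha$ which return to $\alpha$.
\item Such a ray, stopped when it first meets $\alpha$ or itself, determines a
pair of pants. The rays giving one pair of pants have explicitly bounded measure.
\end{enumerate}
What $\gamma$ does after this stopping time is never examined. This is why no
larger subsurface appears.

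\begin{rem*}
Several of these ideas are borrowed. Step (2) uses the shadows in Basmajian's
identity \cite{Bas93}. Step (3) is the gap computation behind the
McShane--Mirzakhani identity \cite{McS98,Mir07,TWZ06}; see also \cite{BT16}.
That identity was used on random surfaces in \cite{NWX23,HSWX23}, where lower
bounds for the gaps serve to count simple curves. Here we need upper bounds for
them. Stopping a path once it has closed up twice is the idea of Broder and
Shamir \cite{BS87} for random graphs, and it also underlies the Luo--Tan
identity \cite{LT14}. To our knowledge, Theorem \ref{count} is new.
\end{rem*}

\subsection*{Notations.}
We write $f\prec h$ if $f\leq Ch$ for a universal constant $C$, and $f\asymp h$
if $f\prec h\prec f$. The value of $C$ may change from line to line. Expectation
for $\Prob$ is denoted by $\E$, and $g\geq3$ throughout.

\subsection*{Plan of the paper.}
Sections \ref{sec-pre}, \ref{sec-vol} and \ref{sec-trace} collect the
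background. Section \ref{sec-easy} treats the simple closed geodesics. Section
\ref{sec-main} proves Theorems \ref{main} and \ref{main-2} assuming Theorem
\ref{count}, which is proved in Section \ref{sec-count}.

\section{Preliminaries}\label{sec-pre}

\subsection{Hyperbolic surfaces}
Let $X$ be a closed hyperbolic surface. A \emph{pair of pants} in $X$ is a
component $P$ of the complement of some disjoint simple closed geodesics which is
homeomorphic to a three-holed sphere. Its \emph{cuffs} are the three boundary
circles of its metric completion. If they are distinct geodesics of $X$, then
$\partial P$ is their union. Otherwise two of them coincide in $X$, the closure
of $P$ is a one-holed torus, and $\partial P$ is the third cuff.

We call a primitive closed geodesic \emph{short} if its length is at most
$2\arcsinh1$.

\begin{lemma}[{\cite[Theorems 4.1.1, 4.1.6, 4.2.2]{Bus92}}]\label{collar}
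A simple closed geodesic of length $x$ has an embedded collar of half-width
$\arcsinh(1/\sinh\frac x2)$, and disjoint simple closed geodesics have disjoint
collars. The short geodesics are simple and pairwise disjoint. Outside their
collars the injectivity radius exceeds $\arcsinh1>\frac12$.
\end{lemma}

\subsection{Mirzakhani's Integration Formula}
Let $V_{g,n}(x_1,\dots,x_n)$ be the Weil-Petersson volume of the moduli space of
genus $g$ surfaces with geodesic boundaries of lengths $x_1,\dots,x_n$. Put
$V_{g,n}=V_{g,n}(0,\dots,0)$ and $V_g=V_{g,0}$. Recall that
$V_{0,3}(x_1,x_2,x_3)=1$.

Fix an ordered tuple $\beta=(\beta_1,\dots,\beta_k)$ of disjoint, pairwise
non-homotopic, essential, unoriented simple closed curves on the surface of genus
$g$, and let $[\beta]$ be its mapping class group orbit. Let $V(\beta,x)$ be the
product of the volumes $V_{g_i,n_i}(\cdot)$ of the pieces obtained by cutting
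along $\beta$, where both copies of $\beta_j$ have length $x_j$.

\begin{theorem}[{\cite[Theorem 7.1]{Mir07}, see also \cite[Section 4]{Wri20}}]
\label{MIF}
For measurable $F\geq0$,
\[\E\Big[\sum_{\alpha\in[\beta]}F(\ell(\alpha_1),\dots,\ell(\alpha_k))\Big]
=\frac{C_\beta}{V_g}\int_{\R_{>0}^k}F(x)\,V(\beta,x)\,x_1\cdots x_k\,dx,\]
where $0<C_\beta\leq1$. For a single non-separating curve, $C_\beta=\frac12$.
\end{theorem}

\section{Weil-Petersson volume}\label{sec-vol}

We quote two estimates. The first follows from \cite{Mir13}; see
\cite[Proposition 3.1]{MP19} and, for this form, \cite[Lemma 20]{NWX23}:
\begin{equation}\label{sinh}
V_{h,n}(x_1,\dots,x_n)\leq V_{h,n}\prod_{i=1}^n\frac{\sinh(x_i/2)}{x_i/2}.
\end{equation}
The second is \cite[Theorem 1.2]{MZ15}. There is a universal $\kappa>0$ such that
for fixed $n\geq 0$, as $h\to\infty$,
\begin{equation}\label{MZ}
V_{h,n}=\frac{\kappa}{\sqrt h}\,(2h-3+n)!\,(4\pi^2)^{2h-3+n}
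\big(1+O(1/h)\big).
\end{equation}

\begin{lemma}\label{vol}
\begin{enumerate}
\item $V_{g-1,2}\leq(1+C/g)V_g$.
\item Let $q,n_1,\dots,n_q\in\{1,2,3\}$ and $q\leq r\leq2g-4+q$. Then
\[\sum V_{g_1,n_1}\cdots V_{g_q,n_q}\prec\frac{V_g}{g},\]
where the sum is over all $g_1,\dots,g_q\geq0$ for which the numbers
$2g_i-2+n_i$ are positive and add up to $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from \eqref{MZ}. For (2), put
$w_m=(4\pi^2)^m(m-1)!/\sqrt m$ for $m\geq1$. This sequence is increasing and
$w_m/w_{m-1}\asymp m$. By \eqref{MZ}, $V_{h,n}\asymp w_{2h-2+n}$ for $n\leq3$.
Since $i(m-i)\geq m-1$,
\[\sum_{i=1}^{m-1}w_iw_{m-i}\leq4\pi^2w_{m-1}\sum_{i=1}^{m-1}
\binom{m-2}{i-1}^{-1}\leq12\pi^2w_{m-1}.\]
Applying this $q-1$ times, the sum in (2) is
$\prec w_{r-q+1}\leq w_{2g-3}\prec V_g/g$.
\end{proof}

\section{Selberg's trace formula}\label{sec-trace}

Let $\cP(X)=\cP^s(X)\sqcup\cP^{ns}(X)$ be the set of oriented primitive closed
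geodesics, split into simple and non-simple ones. Write
$\lambda_j(X)=\frac14+r_j^2$ with $r_j\in\R_{\geq0}\cup i\R_{\geq0}$, so that
$r_0=\frac i2$. Put $\widehat\phi(r)=\int_\R\phi(x)e^{-irx}dx$.

\begin{theorem}[Selberg, see {\cite[Theorem 9.5.3]{Bus92}}]\label{selberg}
For $X\in\M_g$ and even $\phi\in C_c^\infty(\R)$,
\[\sum_{j\geq0}\widehat\phi(r_j)=(g-1)\int_\R r\,\widehat\phi(r)\tanh(\pi r)\,dr
+\sum_{\gamma\in\cP(X)}\sum_{k\geq1}
\frac{\ell(\gamma)\,\phi(k\ell(\gamma))}{2\sinh(k\ell(\gamma)/2)},\]
and both sides converge absolutely.
\end{theorem}

\noindent\textbf{Choice of $\phi$.}
We use a variant of the test functions in \cite{MNP22,LW24}. Fix once and for all
a smooth even $\psi\geq0$ supported in $[-\frac12,\frac12]$ with $\int\psi=1$,
and let $\phi_0=\psi*\psi$. In Sections \ref{sec-trace}--\ref{sec-main} we take
\[L=4\ln g,\qquad T=L+1,\qquad \phi(x)=\phi_0(x-L)+2\phi_0(x)+\phi_0(x+L).\]
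Then $0\leq\phi\prec1$, $\int\phi=4$, and $\phi$ is supported in $[-T,T]$.
Moreover
\[\widehat\phi(r)=2(1+\cos Lr)\,\widehat\psi(r)^2 .\]
For real $t$, the number $\widehat\psi(t)$ is real and
$\widehat\psi(it)=\int\psi(x)\cosh(tx)\,dx\geq1$. Hence
\begin{equation}\label{phi}
\widehat\phi\geq0\ \text{ on }\R,\qquad
\widehat\phi(it)\geq g^{4t}\ \text{ for }t\geq0,\qquad
\widehat\phi(\tfrac i2)\prec g^2 .
\end{equation}

\section{Proofs of Theorem \ref{main} and \ref{main-2}--the simple terms}
\label{sec-easy}

We write the trace formula as
\begin{equation}\label{split}
\sum_{j\geq1}\widehat\phi(r_j)=\mathrm{I}+\mathrm{II}+\mathrm{III}+\mathrm{IV}
-\widehat\phi(\tfrac i2).
\end{equation}
Here I is the integral term, and the other three are parts of the sum over
$(\gamma,k)$. Term II is the part with $\gamma$ simple and $k=1$, Term III the
part with $\gamma$ simple and $k\geq2$, and Term IV the part with $\gamma$
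non-simple. These three terms are non-negative.

\begin{lemma}\label{simple}
For measurable $F\geq0$,
\[\E\Big[\sum_{\gamma\in\cP^s(X)}F(\ell(\gamma))\Big]\leq
\Big(1+\frac Cg\Big)\int_0^\infty F(x)\,\frac{4\sinh^2(x/2)}{x}\,dx.\]
\end{lemma}

\begin{proof}
Each curve has two orientations. By Theorem \ref{MIF} and \eqref{sinh}, the left
side is at most the integral on the right multiplied by
\[\frac1{V_g}\Big(V_{g-1,2}+2\sum_{1\leq i\leq g/2}V_{i,1}V_{g-i,1}\Big).\]
Now apply Lemma \ref{vol}, with $q=2$ and $r=2g-2$.
\end{proof}

\begin{proposition}\label{easy}
We have $|\mathrm{I}|\prec g$, $\ \E[\mathrm{II}]\leq\widehat\phi(\frac i2)+Cg$
and $\E[\mathrm{III}]\prec1$.
\end{proposition}

\begin{proof}
First, $|\mathrm I|\leq4g\int_\R|r|\,\widehat\psi(r)^2dr\prec g$. Next,
$\widehat\phi(\frac i2)=\int_0^\infty2\cosh(\frac x2)\phi(x)\,dx$. So by Lemma
\ref{simple} and \eqref{phi},
\[\E[\mathrm{II}]\leq\Big(1+\frac Cg\Big)\int_0^\infty2\sinh(\tfrac x2)\phi(x)\,dx
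\leq\Big(1+\frac Cg\Big)\widehat\phi(\tfrac i2)\leq\widehat\phi(\tfrac i2)+Cg.\]
Finally, for $k\geq2$ we have
$\sinh\frac{kx}2\geq\frac k2\sinh x\geq k\sinh^2\frac x2$. Lemma \ref{simple}
gives
\[\E[\mathrm{III}]\prec\sum_{k\geq2}\int_0^\infty
\frac{\sinh^2(x/2)}{\sinh(kx/2)}\,\phi(kx)\,dx
\leq\sum_{k\geq2}\frac{2}{k^2}\prec1.\qedhere\]
\end{proof}

\section{Proofs of Theorem \ref{main} and \ref{main-2}}\label{sec-main}

Let $\cA=\{X\in\M_g;\ \sys(X)\geq e^{-T}\}$. A shortest closed geodesic is
simple, so Lemma \ref{simple} with $F=\one_{[0,e^{-T}]}$ gives
\begin{equation}\label{thin}
\Prob(X\notin\cA)\prec e^{-2T}\leq g^{-8}.
\end{equation}

\subsection{An upper bound for Term IV}

\begin{lemma}\label{pants}
We have
\[\E\Big[\one_\cA\sum_{P\in\Pants_{10T}(X)}
\frac{e^{-\ell(\partial P)/2}}{s(P)^2}\Big]\prec\frac{T^3}{g}.\]
\end{lemma}

\begin{proof}
Put $u(x)=\min\{1,x\}^{-2}\,\one_{[e^{-T},10T]}(x)$. For $X\in\cA$, the number
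$s(P)^{-2}$ is at most the product of $u$ over the lengths of the distinct cuffs
of $P$. Since $g\geq3$, these cuffs determine $P$. We apply Theorem \ref{MIF} to
them and bound the volumes by \eqref{sinh}. A cuff in $\partial P$ then
contributes a factor
\[J_1=\int_0^\infty u(x)\,e^{-x/2}\,2\sinh(\tfrac x2)\,dx
\leq\int_0^\infty u(x)\min\{1,x\}\,dx\prec T,\]
and a cuff in the interior of a one-holed torus contributes
\[J_2=\int_0^\infty u(x)\,x\,dx\prec T^2 .\]

Suppose that the three cuffs are distinct. The rest of $X$ has $q\leq3$
components, of signatures $(g_i,n_i)$ with $\sum n_i=3$ and
$\sum(2g_i-2+n_i)=2g-3$. The orbit of the ordered triple of cuffs is determined
by the way the cuffs are distributed among the components (five possibilities)
and by the genera $g_i$. By Lemma \ref{vol} with $r=2g-3$, these pairs of pants
contribute $\prec J_1^3/g$.

The pairs of pants with two equal cuffs form a single orbit. They contribute at
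most $J_1J_2V_{g-1,1}/V_g\prec J_1J_2/g$, again by Lemma \ref{vol}.
\end{proof}

\begin{proposition}\label{IV}
We have $\E[\one_\cA\cdot\mathrm{IV}]\prec g(\ln g)^6$.
\end{proposition}

\begin{proof}
A geodesic in $\cP^{ns}(X)$ has length $\ell>1$ by Lemma \ref{collar}. It
contributes nothing to Term IV if $\ell>T$. If $\ell\leq T$, it contributes
\[\sum_{k\geq1}\frac{\ell\,\phi(k\ell)}{2\sinh(k\ell/2)}
\prec\ell e^{-\ell/2}\leq Te^{T/2}e^{-\ell}.\]
So Theorem \ref{count} and Lemma \ref{pants} give
$\E[\one_\cA\cdot\mathrm{IV}]\prec T^6e^{T/2}/g\prec g(\ln g)^6$.
\end{proof}

\subsection{Endgame}

\begin{proof}[Proof of Theorem \ref{main-2}]
Multiply \eqref{split} by $\one_\cA$ and take expectations. Since Terms II and
III are non-negative,
\begin{align*}
\E\Big[\one_\cA\sum_{j\geq1}\widehat\phi(r_j)\Big]\leq{}&|\mathrm I|
+\big(\E[\mathrm{II}]-\widehat\phi(\tfrac i2)\big)+\E[\mathrm{III}]\\
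&+\E[\one_\cA\cdot\mathrm{IV}]+\widehat\phi(\tfrac i2)\Prob(X\notin\cA).
\end{align*}
By Propositions \ref{easy} and \ref{IV}, \eqref{phi} and \eqref{thin}, this is at
most $Cg(\ln g)^6$.

Every $\widehat\phi(r_j)$ is non-negative. If $\lambda_j\leq\sigma(1-\sigma)$,
then $r_j=it$ with $t\geq\sigma-\frac12$, so
$\widehat\phi(r_j)\geq g^{4\sigma-2}$ by \eqref{phi}. Therefore
\[\E[\one_\cA\cdot N_\sigma]\prec g^{3-4\sigma}(\ln g)^6 .\]
Markov's inequality and \eqref{thin} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\eps<\frac3{16}$. Take
$\sigma=\frac12+\sqrt{\frac1{16}+\eps}$, so that
$\sigma(1-\sigma)=\frac3{16}-\eps$ and $\frac34<\sigma<1$. Theorem \ref{main-2}
with $M=1$ shows that the probability of $\lambda_1\leq\frac3{16}-\eps$ tends to
$0$.
\end{proof}

\section{A counting result for non-simple closed geodesics}\label{sec-count}

It remains to prove Theorem \ref{count}. In this section $X=\Gamma\backslash\H$
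is a fixed closed hyperbolic surface and $T\geq4$ is arbitrary.

\begin{def*}
A simple closed geodesic is \emph{admissible} if it crosses no short geodesic. By
Lemma \ref{collar}, short geodesics are admissible.
\end{def*}

For each unoriented admissible $\alpha$, fix a lift $\tilde\alpha\subset\H$ and a
generator $A$ of its stabilizer in $\Gamma$. We always write $x=\ell(\alpha)$. For
$h\in\Gamma\setminus\langle A\rangle$, let $\eta(h)$ be the distance between
$\tilde\alpha$ and $h\tilde\alpha$. It is positive by Lemma \ref{collar}, and it
depends only on the double coset $\langle A\rangle h\langle A\rangle$. Let
$\mathcal O(\alpha)$ be the set of these double cosets. Geometrically, they are
the oriented orthogeodesics from $\alpha$ to itself.

When $\alpha$ is given, we use coordinates on the upper half-plane in which
\[A=\begin{pmatrix}e^{x/2}&0\\0&e^{-x/2}\end{pmatrix},\qquad
h=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad ad-bc=1.\]
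Then $\tilde\alpha$ is the imaginary axis and $h\tilde\alpha$ has endpoints $b/d$
and $a/c$. A line with endpoints $p,p'$ of the same sign has distance $\eta$ from
the imaginary axis, where $\cosh\eta=|p+p'|/|p-p'|$. Thus
\begin{equation}\label{eta}
\cosh\eta(h)=|1+2bc|=|2ad-1|.
\end{equation}

\subsection{From closed geodesics to orthogeodesics}

\begin{lemma}\label{loop}
For every $\gamma\in\cP^{ns}(X)$ there are an admissible $\alpha$ with
$x\leq\ell(\gamma)$, and an element $h\in\Gamma\setminus\langle A\rangle$ in the
conjugacy class of $\gamma$, such that
\[e^{\eta(h)}\sinh^2\tfrac x2\leq2e^{\ell(\gamma)}.\]
\end{lemma}

\begin{proof}
We first find an admissible $\alpha$ with $x\leq\ell(\gamma)$, and a lift
$\tilde\gamma$ whose endpoints $z_1,z_2$ lie in $\R\setminus\{0\}$ and satisfy
\begin{equation}\label{ends}
\frac{(z_1-z_2)^2}{4|z_1z_2|}\geq\sinh^2\tfrac x2 .
\end{equation}

\emph{Case 1: $\gamma$ crosses a short geodesic.} Let $\alpha$ be this geodesic,
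and choose $\tilde\gamma$ crossing $\tilde\alpha$. As $\gamma$ is not short,
$x\leq\ell(\gamma)$. Since $z_1z_2<0$, the left side of \eqref{ends} is at least
$1$. Since $\alpha$ is short, the right side is at most $1$.

\emph{Case 2: $\gamma$ crosses no short geodesic.} A shortest subarc of $\gamma$
which closes up is a simple geodesic loop. It is therefore freely homotopic to a
simple closed geodesic $\alpha$ with $x\leq\ell(\gamma)$. The loop is disjoint
from all short geodesics, so $\alpha$ is admissible. Lift the loop to an arc
whose endpoints differ by $A^{\pm1}$, and let $\tilde\gamma$ be the lift of
$\gamma$ containing this arc. Then $\tilde\gamma$ meets $A\tilde\gamma$. Also
$\tilde\gamma\neq\tilde\alpha$, because $\gamma$ is not simple. As $A$ acts by
$z\mapsto e^xz$, this forces $z_1,z_2$ to be finite, non-zero and of the same
sign, with $m=|\ln(z_2/z_1)|>x$. The left side of \eqref{ends} equals
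$\sinh^2\frac m2$, so \eqref{ends} holds.

In both cases let $h$ be the representative of $\gamma$ with axis
$\tilde\gamma$. Then $h\notin\langle A\rangle$, and $z_1,z_2$ are the roots of
$cz^2+(d-a)z-b$. Hence
\[z_1z_2=-\frac bc,\qquad
(z_1-z_2)^2=\frac{(a+d)^2-4}{c^2}=\frac{4\sinh^2(\ell(\gamma)/2)}{c^2}.\]
So \eqref{ends} says that $|bc|\leq Q$, where
$Q=\sinh^2\frac{\ell(\gamma)}2\big/\sinh^2\frac x2\geq1$. By \eqref{eta},
\[e^{\eta(h)}\leq2+4|bc|\leq6Q\leq\frac{2e^{\ell(\gamma)}}{\sinh^2(x/2)}.\qedhere\]
\end{proof}

\begin{lemma}\label{twist}
If $x\leq T$ and $\eta(h)\leq4T$, then $\langle A\rangle h\langle A\rangle$ meets
at most $14T/x$ conjugacy classes of translation length at most $T$.
\end{lemma}

\begin{proof}
Every element of the double coset is conjugate to some $A^nh$ with $n\in\Z$. The
diagonal entries of $A^nh$ are $a_n=e^{nx/2}a$ and $d_n=e^{-nx/2}d$. By
\eqref{eta}, $|a_nd_n|=|ad|\leq e^{4T}$. If $A^nh$ has translation length at most
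$T$, then $2<|a_n+d_n|\leq2e^{T/2}$, and so
\[4<(|a_n|+|d_n|)^2\leq(a_n+d_n)^2+4|a_nd_n|\leq e^{6T}.\]
Thus $|a_n|$ or $|d_n|$ lies in $[1,e^{3T}]$. Each alternative holds for at most
$1+6T/x\leq7T/x$ integers $n$.
\end{proof}

\subsection{From orthogeodesics to returning rays}

The unit normal vectors of $\alpha$ form two circles of length $x$, which we
equip with the length measure $|\cdot|$. Let $B_R(\alpha)$ be the set of those
vectors whose geodesic ray meets $\alpha$ at some time in $(0,R]$.

\begin{lemma}\label{rays}
For admissible $\alpha$ and $R\geq1$,
\[\sum_{\substack{D\in\mathcal O(\alpha)\\ \eta(D)\leq R-1}}e^{-\eta(D)}
\prec R\,(1+x)\,|B_R(\alpha)|.\]
\end{lemma}

\begin{proof}
Let $n(v)$ be the number of times in $(0,R]$ at which the ray of the normal
vector $v$ meets $\alpha$. We estimate $\int n(v)\,dv$ in two ways.

\emph{Lower bound.} After lifting $v$ to $\tilde\alpha$, the number $n(v)$ counts
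the other lifts of $\alpha$ which the ray meets by time $R$. The group
$\langle A\rangle$ permutes these lifts freely, and its orbits correspond to
$\mathcal O(\alpha)$. Choose one $h$ in each double coset. Unfolding the integral
gives
\[\int n(v)\,dv=\sum_h\big|\{v\text{ normal to }\tilde\alpha;\
\text{the ray of $v$ meets $h\tilde\alpha$ by time }R\}\big|.\]
Put $\eta=\eta(h)$. Consider the normal ray on the side of $h\tilde\alpha$ which
starts at distance $u$ from the foot of the common perpendicular. It meets
$h\tilde\alpha$ at the time $r$ given by $\tanh r=\tanh\eta\cosh u$, provided the
right side is less than $1$. For $u\leq e^{-\eta-1}$ we have
\[\tanh\eta\cosh u\leq\tanh\eta+u^2\leq\tanh\eta+\frac1{\cosh^2(\eta+1)}
\leq\tanh(\eta+1),\]
so $r\leq\eta+1$. Hence each double coset with $\eta\leq R-1$ contributes at
least $2e^{-\eta-1}$.

\emph{Upper bound.} The function $n$ vanishes outside $B_R(\alpha)$, so it is
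enough to show that $n(v)\prec R(1+x)$. If $\alpha$ is short, its collar keeps
consecutive crossings more than $1$ apart. Otherwise $\alpha$ is disjoint from
the short geodesics, hence from their collars, and the injectivity radius exceeds
$\frac12$ along $\alpha$. Cut $\alpha$ and the ray into arcs of length at most
$\frac12$. If an arc of $\alpha$ meets an arc of the ray, then both lie in an
embedded ball centered at the meeting point, so they meet only once. Thus
$n(v)\leq(2R+1)(2x+1)$.
\end{proof}

\subsection{From returning rays to pairs of pants}

The next lemma is a form of the gap computation in
\cite[Sections 3 and 4]{Mir07}. We include its proof.

\begin{lemma}\label{gap}
For every simple closed geodesic $\alpha$ of length $x$ and every $R>0$,
\[|B_R(\alpha)|\leq4(e^x-1)\sum_Pe^{-\ell(\partial P)/2},\]
where $P$ runs over the elements of $\Pants_{2x+2R}(X)$ having $\alpha$ as a
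cuff.
\end{lemma}

\begin{proof}
Let $Y$ be $X$ cut open along $\alpha$. A vector $v\in B_R(\alpha)$ is an inward
normal to one of the two circles of $\partial Y$, which we call $\alpha_v$. Stop
the ray of $v$ when it first meets $\partial Y$ or itself. This gives an arc
$\rho$ of length at most $R$.

\emph{Step 1: $\rho$ determines a pair of pants.} Let $K$ be the union of $\rho$
and the circles of $\partial Y$ which it touches. A regular neighborhood of $K$
in $Y$ has Euler characteristic $-1$ and at least two boundary circles, so it is
a three-holed sphere.

Cut $Y$ along $\rho$. The pieces have piecewise geodesic boundary, with interior
angles at most $\pi$. Each end of $\rho$ splits one angle into two, so the
exterior angles of all the pieces add up to $2\pi$. By Gauss--Bonnet a disc
requires more than $2\pi$, so no piece is a disc. In such a piece, every boundary
circle with corners bounds an annulus together with a simple closed geodesic, and
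this geodesic is either a circle of $\partial Y$ or lies in the interior of the
piece \cite[Theorem 1.6.6]{Bus92}.

These annuli and $K$ make up a pair of pants $P$ with $\alpha_v$ as a cuff. Each
cuff is homotopic to a curve running at most twice along $\rho$ and at most once
along each circle of $\partial Y$. Hence $P\in\Pants_{2x+2R}(X)$. By
construction, a cuff which does not lie on $\alpha$ is disjoint from $\rho$.

\emph{Step 2: $v$ avoids the shadows of the cuffs.} Let $\beta$ be a cuff of $P$
not lying on $\alpha$, and let $\omega$ be the shortest arc in $P$ from
$\alpha_v$ to $\beta$. This arc is simple. The universal cover of the completion
of $P$ is a convex region $\tilde P\subset\H$ bounded by lines. A lift
$\tilde\omega$ joins two of these lines, $\tilde\alpha_v$ and $\tilde\beta$. The
\emph{shadow} of $\beta$ is the set of normal vectors of $\tilde\alpha_v$ whose
rays meet $\tilde\beta$. We claim that no lift of $v$ lies in it.

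Suppose otherwise, and let $\tau\subset\tilde P$ be the segment of the lifted ray
from $\tilde\alpha_v$ to $\tilde\beta$. We show that $\tau\cap k\tau=\emptyset$
for every non-trivial deck transformation $k$ of $\tilde P$. If $k$ preserves
$\tilde\alpha_v$ or $\tilde\beta$, then $\tau$ lies on a line crossing the axis
of $k$, and such a line is disjoint from its image. If not, the lines
$\tilde\alpha_v,\tilde\beta,k\tilde\alpha_v,k\tilde\beta$ are distinct. Since
$k\tilde\omega$ misses $\tilde\omega$, the last two lie on the same side of
$\tilde\omega$ in $\tilde P$, hence on the same side of $\tau$. By convexity
$k\tau$ lies on that side too.

So the ray of $v$ reaches $\beta$ before meeting $\alpha$ or itself. This
contradicts $\rho\cap\beta=\emptyset$ and proves the claim.

\emph{Step 3: the remaining measure.} Let $y$ be the length of $\beta$ and $z$
that of the third cuff. The right-angled hexagon formula gives
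\[\cosh\ell(\omega)=\frac{\cosh\frac z2+\cosh\frac x2\cosh\frac y2}
{\sinh\frac x2\sinh\frac y2}.\]
The shadow of $\beta$ is therefore an interval of length
\[S(y,z)=2\ln\coth\frac{\ell(\omega)}2
=\ln\frac{\cosh\frac z2+\cosh\frac{x+y}2}{\cosh\frac z2+\cosh\frac{x-y}2}.\]
A ray leaves $\tilde P$ through at most one boundary line. So the shadows embed
in $\alpha_v$, and those of different cuffs are disjoint.

Now fix $P$ and its cuff $\alpha_v$, and consider the vectors $v$ which lead to
this pair. If neither of the other two cuffs lies on $\alpha$, these vectors have
measure at most
\[x-S(y,z)-S(z,y)=2\ln\frac{e^{x/2}+e^{(y+z)/2}}{e^{-x/2}+e^{(y+z)/2}}
\leq2(e^x-1)\,e^{-(x+y+z)/2}.\]
If one of them lies on $\alpha$ and the other has length $y$, the measure is at
most
\[x-S(y,x)=\ln\frac{e^x+e^{y/2}}{e^{-x}+e^{y/2}}\leq2(e^x-1)\,e^{-y/2}.\]
Here the equalities follow from
$\cosh p+\cosh p'=2\cosh\frac{p+p'}2\cosh\frac{p-p'}2$, and the inequalities from
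$\ln(1+t)\leq t$. In both cases the bound is at most
$2(e^x-1)e^{-\ell(\partial P)/2}$. For each $P$ there are at most two choices of
$\alpha_v$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{count}}
Suppose that $\sys(X)\geq e^{-T}$. To each $\gamma\in\cP^{ns}(X)$ with
$\ell(\gamma)\leq T$, assign the geodesic $\alpha$ and the double coset $D$ of
the element $h$ given by Lemma \ref{loop}. Then $e^{-T}\leq x\leq T$ and
\[e^{-\ell(\gamma)}\leq\frac{2e^{-\eta(D)}}{\sinh^2(x/2)},\qquad
\eta(D)\leq\ln\frac{8e^T}{x^2}\leq3T+\ln8\leq4T-1.\]
By Lemma \ref{twist}, each pair $(\alpha,D)$ is assigned to at most $14T/x$
geodesics. In the following sums $\alpha$ runs over the admissible geodesics of
length at most $T$. Lemmas \ref{rays} and \ref{gap} with $R=4T$ give
\begin{align*}
\sum_{\substack{\gamma\in\cP^{ns}(X)\\ \ell(\gamma)\leq T}}e^{-\ell(\gamma)}
&\prec\sum_\alpha\frac{T}{x\sinh^2(x/2)}
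\sum_{\substack{D\in\mathcal O(\alpha)\\ \eta(D)\leq4T-1}}e^{-\eta(D)}\\
&\prec T^2\sum_\alpha\Big(1+\frac1x\Big)\frac{|B_{4T}(\alpha)|}{\sinh^2(x/2)}\\
&\prec T^2\sum_\alpha\Big(1+\frac1x\Big)^2
\sum_{\substack{P\in\Pants_{10T}(X)\\ \alpha\text{ is a cuff of }P}}
e^{-\ell(\partial P)/2}.
\end{align*}
The last step uses
$(e^x-1)/\sinh^2\frac x2=4/(1-e^{-x})\leq4(1+\frac1x)$. Each $P$ has three cuffs,
and each of them satisfies $1+\frac1x\leq2/s(P)$. This proves Theorem
\ref{count}. \qed

\begin{thebibliography}{HSWX23}

\bibitem[AM23]{AM23} N. Anantharaman and L. Monk, \emph{Friedman-Ramanujan
functions in random hyperbolic geometry and application to spectral gaps I},
arXiv:2304.02678.

\bibitem[AM25]{AM25} N. Anantharaman and L. Monk, \emph{Friedman-Ramanujan
functions in random hyperbolic geometry and application to spectral gaps II},
arXiv:2502.12268.

\bibitem[AM26]{AM26} N. Anantharaman and L. Monk, \emph{Typical hyperbolic
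surfaces have a spectral gap greater than $2/9-\epsilon$}, arXiv:2604.09792.

\bibitem[Bas93]{Bas93} A. Basmajian, \emph{The orthogonal spectrum of a
hyperbolic manifold}, Amer. J. Math. \textbf{115} (1993), 1139--1159.

\bibitem[BS87]{BS87} A. Broder and E. Shamir, \emph{On the second eigenvalue of
random regular graphs}, 28th Annual Symposium on Foundations of Computer Science,
1987, 286--294.

\bibitem[BT16]{BT16} M. Bridgeman and S. P. Tan, \emph{Identities on hyperbolic
manifolds}, Handbook of Teichm\"uller theory, Vol. V, 2016; arXiv:1309.3578.

\bibitem[Bus92]{Bus92} P. Buser, \emph{Geometry and spectra of compact Riemann
surfaces}, Progress in Mathematics, vol. 106, Birkh\"auser, 1992.

\bibitem[HMT25]{HMT25} W. Hide, D. Macera and J. Thomas, \emph{Spectral gap with
polynomial rate for Weil-Petersson random surfaces}, arXiv:2508.14874.

\bibitem[HSWX23]{HSWX23} Y. He, Y. Shen, Y. Wu and Y. Xue, \emph{Non-simple
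systoles on random hyperbolic surfaces for large genus}, arXiv:2308.16447.

\bibitem[Hub74]{Hub74} H. Huber, \emph{\"Uber den ersten Eigenwert des
Laplace-Operators auf kompakten Riemannschen Fl\"achen}, Comment. Math. Helv.
\textbf{49} (1974), 251--259.

\bibitem[LT14]{LT14} F. Luo and S. P. Tan, \emph{A dilogarithm identity on moduli
spaces of curves}, J. Differential Geom. \textbf{97} (2014), 255--274.

\bibitem[LW24]{LW24} M. Lipnowski and A. Wright, \emph{Towards optimal spectral
gaps in large genus}, Ann. Probab. \textbf{52} (2024), 545--575.

\bibitem[McS98]{McS98} G. McShane, \emph{Simple geodesics and a series constant
over Teichm\"uller space}, Invent. Math. \textbf{132} (1998), 607--632.

\bibitem[Mir07]{Mir07} M. Mirzakhani, \emph{Simple geodesics and Weil-Petersson
volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math.
\textbf{167} (2007), 179--222.

\bibitem[Mir13]{Mir13} M. Mirzakhani, \emph{Growth of Weil-Petersson volumes and
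random hyperbolic surfaces of large genus}, J. Differential Geom. \textbf{94}
(2013), 267--300.

\bibitem[MN26]{MN26} L. Monk and F. Naud, \emph{Spectral gaps on large hyperbolic
surfaces}, arXiv:2601.13988.

\bibitem[MNP22]{MNP22} M. Magee, F. Naud and D. Puder, \emph{A random cover of a
compact hyperbolic surface has relative spectral gap $\frac3{16}-\epsilon$},
Geom. Funct. Anal. \textbf{32} (2022), 595--661.

\bibitem[MP19]{MP19} M. Mirzakhani and B. Petri, \emph{Lengths of closed
geodesics on random surfaces of large genus}, Comment. Math. Helv. \textbf{94}
(2019), 869--889.

\bibitem[MZ15]{MZ15} M. Mirzakhani and P. Zograf, \emph{Towards large genus
asymptotics of intersection numbers on moduli spaces of curves}, Geom. Funct.
Anal. \textbf{25} (2015), 1258--1289.

\bibitem[NWX23]{NWX23} X. Nie, Y. Wu and Y. Xue, \emph{Large genus asymptotics
for lengths of separating closed geodesics on random surfaces}, J. Topol.
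\textbf{16} (2023), 106--175.

\bibitem[Pet26]{Pet26} B. Petri, \emph{Bass notes of random hyperbolic surfaces
of large genus}, S\'eminaire Bourbaki, no. 1255, arXiv:2607.06331.

\bibitem[TWZ06]{TWZ06} S. P. Tan, Y. L. Wong and Y. Zhang, \emph{Generalizations
of McShane's identity to hyperbolic cone-surfaces}, J. Differential Geom.
\textbf{72} (2006), 73--112.

\bibitem[Wri20]{Wri20} A. Wright, \emph{A tour through Mirzakhani's work on
moduli spaces of Riemann surfaces}, Bull. Amer. Math. Soc. \textbf{57} (2020),
359--408.

\bibitem[WX22]{WX22} Y. Wu and Y. Xue, \emph{Random hyperbolic surfaces of large
genus have first eigenvalues greater than $\frac3{16}-\epsilon$}, Geom. Funct.
Anal. \textbf{32} (2022), 340--410.

\end{thebibliography}

\end{document}
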